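\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{plain}
\newtheorem{innerthm}{Theorem}
\newenvironment{maintheorem}[1]
  {\renewcommand\theinnerthm{#1}\innerthm}
  {\endinnerthm}
\setlist[enumerate]{label=\normalfont(\arabic*)}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\UU}{\mathcal{U}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\PSL}{PSL}
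\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Frieze}{Frieze}
\DeclareMathOperator{\YFrieze}{YFrieze}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{Dissected surfaces and $\Y$-friezes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the $\Y$-friezes on every marked surface with boundary, that is, the positive integer points of its cluster Poisson variety. They come from dissections of the surface into tiles built from the Atkin--Lehner groups $\Gamma_0(N)^+$. The levels $N=1,2,3$ give triangles, squares and hexagons, but in general every squarefree level is needed. We deduce exactly which surfaces satisfy the analogue of de Saint Germain's surjectivity conjecture, and we count the $\Y$-friezes on any surface up to its mapping class group.
\end{abstract}
\maketitle

\section{Introduction}

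A frieze pattern, in the sense of Coxeter \cite{Cox}, is a strip of positive integers bordered by rows of $1$s in which each diamond
\[\begin{matrix}&b&\\ a&&d\\ &c&\end{matrix}\]
obeys $ad=1+bc$. Conway and Coxeter \cite{CC} proved that the patterns of width $w$ correspond to the triangulations of a $(w+3)$-gon.

Cluster algebras \cite{FZ} show how far this theorem should reach. The entries of a frieze pattern are the lambda lengths of the diagonals of an ideal polygon, and the polygon can be replaced by any marked surface \cite{FST,FTh}. The resulting friezes were classified for annuli by Gunawan and Schiffler \cite{GS}, and for all surfaces with boundary by Felikson and Tumarkin \cite{FTu}. The answer is the same as for polygons: apart from a choice at each puncture, a frieze is a triangulation.

The other half of a cluster ensemble consists of the $\Y$-variables \cite{FZ4,FG1}. These led de Saint Germain \cite{dSG1,dSG2} to $\Y$-frieze patterns, which are bordered by rows of $0$s and obey
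\[ad=(1+b)(1+c).\]
He defined a map $p_w$ from frieze patterns to $\Y$-frieze patterns of width $w$, and conjectured that it is surjective. This was proved independently by Tsang and Wilson \cite{TW} and by Short and Zabolotskii \cite{SZ}. Tsang and Wilson also showed that the number of $\Y$-frieze patterns is the number of triangulations of the polygon, minus the number of its dissections into quadrilaterals, minus the number of its dissections into hexagons.

Two questions remain. Why do quadrilaterals and hexagons appear? And what is the Conway--Coxeter theorem for $\Y$-friezes on a general surface? We answer them together.

The entries of a $\Y$-frieze pattern are the cross-ratios of pairs of sides of an ideal polygon. Accordingly, a \emph{$\Y$-frieze} on a marked surface $S$ is a hyperbolic structure for which these cross-ratios are integers in the universal cover. Equivalently, it is a positive point of the $\Y$-pattern of $S$ at which every universally Laurent polynomial is an integer (Theorem \ref{integer-points}). Forgetting horocycles gives a map $p_S:\Frieze(S)\to\YFrieze(S)$ which generalises $p_w$.

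For each $N\geq1$, the images of the imaginary axis under $\Gamma_0(N)^+$ cut the hyperbolic plane into congruent polygons. An \emph{$N$-tile} is a finite-area surface whose universal cover is this polygon, and $N$ is its \emph{level}. The tiles of levels $1,2,3$ are the regular ideal triangle, square and hexagon, and no other tile is a disc. Call a boundary component of $S$ \emph{even} or \emph{odd} according to its number of marked points.

Our \textbf{main results} hold for all marked surfaces with non-empty boundary, punctured or not.

\begin{maintheorem}{A}[Theorems \ref{main} and \ref{fibres}, Corollary \ref{bijection}]
Every dissection of $S$ into $N$-tiles defines a $\Y$-frieze, and every $\Y$-frieze on $S$ arises in this way. The dissections defining a given $\Y$-frieze are explicit subdivisions of a unique coarsest one. If $S$ has an odd boundary component, then its $\Y$-friezes are in bijection with its dissections of squarefree level.
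\end{maintheorem}

\begin{maintheorem}{B}[Theorem \ref{surjective}]
Every $\Y$-frieze on $S$ comes from a frieze if and only if either the total number of boundary marked points is odd, or $S$ has genus $0$ and all its boundary components are even.
\end{maintheorem}

\begin{maintheorem}{C}[Theorem \ref{count}]
Up to the mapping class group, $S$ carries finitely many $\Y$-friezes. Their number is $\sum_D\varepsilon(D)$, where $D$ runs over the finitely many classes of dissections of squarefree level and $\varepsilon(D)$ is an explicit sign.
\end{maintheorem}

The \emph{level} of a $\Y$-frieze is the level of its coarsest dissection.

\begin{maintheorem}{D}[Theorem \ref{levels}]
The levels of $\Y$-friezes on unpunctured surfaces are exactly the squarefree integers. Finitely many occur in each genus, and those occurring in genus $0$ are
\[1,\ 2,\ 3,\ 5,\ 6,\ 7,\ 10,\ 11,\ 13,\ 14,\ 15,\ 21.\]
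\end{maintheorem}

Section \ref{definitions} contains the definitions, and Section \ref{tiles} constructs the tiles. The classification is in Section \ref{classification}. We study $p_S$ in Section \ref{pmap}, count in Section \ref{enumeration}, and compare our definition with the algebraic one in Section \ref{points}.

For polygons, Theorems B and C are the results of \cite{TW,SZ}. Our proof neither cuts ears nor rescales a rational frieze. Instead we attach an idempotent matrix to each side of the universal cover, and show that these matrices generate an Eichler order. The idea of studying a frieze through a tessellation of the hyperbolic plane is taken from \cite{FTu}, where the Farey tessellation (our level $1$) is used, and friezes from dissections into regular polygons are due to Holm and J{\o}rgensen \cite{HJ}. On the arithmetic side, the description of orders containing an idempotent goes back to Hijikata \cite{Hij}, and the role of $\Gamma_0(N)^+$ as maximal arithmetic groups to Helling \cite{Hel}. A similar integrality condition for surfaces with closed geodesic boundary was introduced by Doan \cite{Doan}.

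\section{Preliminaries and definitions}\label{definitions}

\begin{definition}[Marked surfaces]
A \textbf{marked surface} is a compact connected oriented surface with non-empty boundary and finitely many marked points, at least one on each boundary component. Interior marked points are called \textbf{punctures}. We write $g$ for the genus, $r$ for the number of boundary components, $m$ for the number of boundary marked points and $s$ for the number of punctures. We require the number of triangles in an ideal triangulation,
\[\tau=4g+2r+2s+m-4,\]
to be positive.
\end{definition}

Throughout, $S$ is a marked surface with $\tau\geq2$. This excludes only the triangle and the once-punctured monogon, which may still appear as pieces of $S$.

Let $\TT(S)$ be the set of isotopy classes of complete finite-area hyperbolic metrics with geodesic boundary on the complement of the marked points. Each $X\in\TT(S)$ has area $\tau\pi$. We write $X=\widetilde X/\Pi_X$, where $\widetilde X$ is a convex subset of the upper half-plane $\HH$ and $\Pi_X\subset\PSL_2(\R)$ is torsion-free. The \textbf{sides} of $\widetilde X$ are the lifts of the boundary arcs, oriented so that $\widetilde X$ lies on their left. Each side is followed by a side which starts at its endpoint, and is likewise preceded by one.

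Identify $x\in\R\cup\{\infty\}$ with the line in $\R^2$ spanned by $(x,1)$, or by $(1,0)$ if $x=\infty$. For an oriented geodesic $e$ from $u$ to $v$, let $P_e$ be the projection of $\R^2$ onto $v$ along $u$. This is a $\PSL_2(\R)$-equivariant bijection between oriented geodesics and idempotent matrices of rank one. Reversing $e$ replaces $P_e$ by $1-P_e$. Such an idempotent has the form
\begin{equation}\label{idempotent}
P=\begin{pmatrix}a&b\\c&1-a\end{pmatrix},\qquad bc=a(1-a),
\end{equation}
and if $c\neq0$ its geodesic runs from $(a-1)/c$ to $a/c$. The upward imaginary axis corresponds to $E=\smat1000$.

\begin{definition}[$\Y$-friezes]
For $X\in\TT(S)$ and sides $e,f$ of $\widetilde X$, put
\[Y(e,f)=-\tr(P_eP_f).\]
We call $X$ a \textbf{$\Y$-frieze} on $S$ if all the numbers $Y(e,f)$ are integers. The set of $\Y$-friezes on $S$ is denoted by $\YFrieze(S)$.
\end{definition}

We have $Y(e,e)=-1$. For $e\ne f$, taking $P_e=E$ in \eqref{idempotent} shows that $Y(e,f)=\sinh^2(\delta/2)$, where $\delta$ is the distance between $e$ and $f$. So $Y(e,f)$ vanishes for adjacent sides and is positive for all other pairs of distinct sides.

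\begin{proposition}\label{polygon}
Let $S$ be a $(w+3)$-gon with consecutive sides $e_i$, indexed modulo $w+3$. Then $b_{i,j}=Y(e_{i-1},e_{j+1})$ defines a bijection from $\YFrieze(S)$ to the set of $\Y$-frieze patterns of width $w$.
\end{proposition}

\begin{proof}
Let $e_i$ run from $v_i$ to $v_{i+1}$. Choose vectors on these lines and write $[i,j]$ for their determinants. The definition and the Pl\"ucker relation give
\[Y(e_i,e_j)=\frac{[i,j+1]\,[i+1,j]}{[i,i+1]\,[j,j+1]},\qquad 1+Y(e_i,e_j)=\frac{[i,j]\,[i+1,j+1]}{[i,i+1]\,[j,j+1]}.\]
Hence $b_{i,j}b_{i+1,j+1}=(1+b_{i,j+1})(1+b_{i+1,j})$, and $b_{i,i-1}=b_{i,i+w}=0$. A positive array with these properties is determined by its diagonal $(b_{1,1},\dots,b_{1,w})$. Normalising $v_0=\infty$, $v_1=0$, $v_2=1$, we have $Y(e_0,e_j)=v_j/(v_{j+1}-v_j)$. So every positive diagonal comes from exactly one point of $\TT(S)$.
\end{proof}

\begin{definition}[Friezes]
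A \textbf{frieze} on $S$ is a ring homomorphism from the coefficient-free cluster algebra of $S$ to $\Z$ which is positive on cluster variables. By \cite{FTh}, this is a point of $\TT(S)$ with a horocycle at each marked point, such that boundary arcs have lambda length $1$ and tagged arcs have integer lambda lengths. We write $p_S$ for the map which forgets the horocycles.
\end{definition}

An ideal triangulation $T$ defines a frieze in which all arcs of $T$ have lambda length $1$. Its underlying structure $X_T$ is glued from ideal triangles without shearing.

\begin{theorem}[Felikson--Tumarkin \cite{FTu}]\label{FT}
Every frieze on $S$ is obtained from the frieze of an ideal triangulation by changing the horocycles at the punctures. If $S$ has no punctures, then friezes are in bijection with triangulations.
\end{theorem}

Thus the image of $p_S$ is the set of structures $X_T$. These are $\Y$-friezes, by the case $N=1$ of Proposition \ref{dictionary} below. For a polygon, $p_S$ is the map $p_w$.

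\section{Tiles and dissections}\label{tiles}

For $N\geq1$, let $\OO_N=\smat{\Z}{\Z}{N\Z}{\Z}$, and let $G_N$ be the normaliser of this ring in $\PSL_2(\R)$. We use the following classical facts; see \cite{AL,Hel,Voi}. The group $G_N$ is $\Gamma_0(N)^+$, whose elements are the matrices of determinant $1$ of the form
\begin{equation}\label{AL}
\gamma=\frac1{\sqrt h}\begin{pmatrix}ha&b\\Nc&hd\end{pmatrix},\qquad a,b,c,d\in\Z,\quad h\mid N,\quad \gcd(h,N/h)=1.
\end{equation}
The number $h=h(\gamma)$ is multiplicative modulo squares. The quotient $\HH/G_N$ has area
\begin{equation}\label{area}
\alpha_N=\frac{\pi N}{3}\prod_{\ell\mid N}\frac{\ell+1}{2\ell},
\end{equation}
and it has a single cusp if and only if $N$ is squarefree. Here and below, $\ell$ denotes a prime. The stabiliser of $\infty$ is generated by $z\mapsto z+1$. The Fricke involution $z\mapsto-1/(Nz)$ lies in $G_N$ and has $h=N$.

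An \textbf{order of level $N$} will mean a conjugate of $\OO_N$ under $\PSL_2(\R)$.

\begin{lemma}\label{peirce}
An order of level $N$ which contains $E$ equals $\smat{\Z}{\beta\Z}{\beta^{-1}N\Z}{\Z}$ for some $\beta>0$.
\end{lemma}

\begin{proof}
The order contains $E$ and $1-E$, so it is the direct sum of its four corners, each of which is infinite cyclic. The diagonal corners are rings with identity, so they equal $\Z$. If the other two are $\beta\Z$ and $\beta'\Z$, then the form $\tr(PQ)$ has Gram determinant $-(\beta\beta')^2$. This is invariant under conjugation, so it equals $-N^2$.
\end{proof}

The \textbf{lines} of level $N$ are the geodesics $e$ with $P_e\in\OO_N$.

\begin{lemma}\label{lines}
The group $G_N$ acts simply transitively on the oriented lines. The lines are pairwise disjoint and form a locally finite family.
\end{lemma}

\begin{proof}
Given an oriented line $e$, choose $\gamma\in\PSL_2(\R)$ with $\gamma P_e\gamma^{-1}=E$. It is unique up to a positive diagonal matrix. By Lemma \ref{peirce}, exactly one choice has $\gamma\OO_N\gamma^{-1}=\OO_N$.

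By \eqref{idempotent}, a line is either vertical, with integer real part, or a semicircle from $(a-1)/c$ to $a/c$ with $a\in\Z$ and $c\in N\Z$. Local finiteness follows. Since $a(a-1)\geq0$, no line crosses the imaginary axis. By transitivity, no two lines cross.
\end{proof}

The lines cut $\HH$ into convex polygons, which we call \textbf{faces}. Let $\Phi_N$ be the face having the vertical lines through $0$ and $1$ as sides, and let $K_N\subset G_N$ be its stabiliser.

\begin{lemma}\label{faces}
\begin{enumerate}
\item The group $G_N$ is transitive on faces, and $K_N$ is simply transitive on the sides of $\Phi_N$. The quotient $\Phi_N/K_N$ has area $\alpha_N$.
\item Every orientation-preserving isometry of $\Phi_N$ lies in $K_N$.
\item The idempotents of the sides of $\Phi_N$ generate the ring $\OO_N$.
\item The faces $\Phi_1,\Phi_2,\Phi_3$ are the regular ideal triangle, square and hexagon. For $N\geq4$, the face $\Phi_N$ has infinitely many sides.
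\end{enumerate}
\end{lemma}

\begin{proof}
Each oriented line has exactly one face on its left, so (1) follows from Lemma \ref{lines}. After composing with an element of $K_N$, an isometry as in (2) preserves the side through $0$. It then fixes $0$, $\infty$ and $1$, so it is trivial.

The element $\kappa(z)=1-1/(Nz)$ of $G_N$ maps $1/N\mapsto0\mapsto\infty\mapsto1$. It carries a side of $\Phi_N$ to the next one, and so lies in $K_N$. In particular, the geodesic from $0$ to $1/N$ is a side. Up to orientation, three sides therefore have the idempotents $E$, $\smat1{-1}00$ and $\smat10N0$, which proves (3). Finally, $\kappa$ has trace $\sqrt N$. Its order is $3,4,6$ for $N=1,2,3$, and is infinite for $N\geq4$. This proves (4).
\end{proof}

Each line is reversed by a unique half-turn in $G_N$, whose centre we call the \textbf{midpoint} of the line. By Lemma \ref{faces}(2), the midpoints of the sides of $\Phi_N$ depend only on its metric.

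\begin{definition}[Tiles]
An \textbf{$N$-tile} is a hyperbolic surface $\Phi_N/K$, where $K$ is a torsion-free subgroup of finite index in $K_N$.
\end{definition}

If the index is $d$, then the tile has $d$ sides and area $d\alpha_N$. The set of tiles is purely combinatorial: they correspond to the transitive actions of $K_N$ on finite sets in which non-trivial elements of finite order have no fixed points. By Lemma \ref{faces}(4), a tile is an unpunctured disc if and only if $N\leq3$.

\begin{lemma}\label{cusps}
If $N$ is squarefree, then no $N$-tile has a puncture. Otherwise every $N$-tile has one.
\end{lemma}

\begin{proof}
The lines project to a single ray in $\HH/G_N$, running from the image of $i/\sqrt N$ to the cusp $\infty$. Cutting along this ray gives $\Phi_N/K_N$. So the punctures of $\Phi_N/K_N$ are the other cusps of $G_N$, and tiles are finite covers of $\Phi_N/K_N$.
\end{proof}

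For squarefree $N$, suppose the orbifold $\Phi_N/K_N$ has genus $g_N$ and cone points of orders $k_1,k_2,\dots$. It has one side, so the Gauss--Bonnet formula reads
\begin{equation}\label{GB}
\frac{\alpha_N}{\pi}=4g_N-1+2\sum_i\Big(1-\frac1{k_i}\Big).
\end{equation}

\begin{example}\label{five-six}
We have $\alpha_5=\alpha_6=\pi$. So for $N=5,6$, the orbifold $\Phi_N/K_N$ is a disc with two cone points of order $2$, and $K_N$ is infinite dihedral. Its torsion-free subgroups of finite index are the groups $\langle\kappa^j\rangle$ with $j\geq1$. The corresponding tile is an annulus with $j$ sides on each boundary component. Its $2j$ orientation-preserving symmetries permute the sides simply transitively.
\end{example}

\begin{definition}[Dissections]
A \textbf{dissection of level $N$} of $S$ consists of a finite, possibly empty, set of disjoint arcs between marked points, taken up to isotopy, together with a point of $\TT(S')$ for each piece $S'$ cut out by these arcs, such that every piece is isometric to an $N$-tile.
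\end{definition}

For $N=1,2,3$ the metrics carry no information. A dissection of one of these levels is simply a dissection into triangles, quadrilaterals or hexagons having every puncture as a vertex.

Given a dissection $D$, glue its tiles by the isometries of their sides which match midpoints. Call the resulting metric $X_D$.

\begin{proposition}\label{dictionary}
For every dissection $D$, the metric $X_D$ is a $\Y$-frieze on $S$. For every $X\in\TT(S)$, there is a bijection between
\begin{enumerate}
\item dissections $D$ of level $N$ with $X_D=X$, and
\item orders of level $N$ which contain $P_e$ for every side $e$ of $\widetilde X$ and are normalised by $\Pi_X$.
\end{enumerate}
An inclusion of orders corresponds to an inclusion of the sets of arcs.
\end{proposition}

\begin{proof}
The universal cover of $X_D$ consists of copies of $\Phi_N$, glued in the pattern of a tree with matching midpoints. Adjacent faces in $\HH$ are exchanged by the half-turn about the midpoint of their common side, so they are glued by the same rule. Hence an isometry from one copy onto $\Phi_N$ extends to a developing map which sends copies to faces. The induced map of dual trees is locally injective, and therefore injective. So the universal cover is a closed convex union of faces.

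A deck transformation sends $\Phi_N$ to a face, so it lies in $G_N$ by Lemma \ref{faces}(1) and (2). Thus $X_D$ is complete, and $X_D\in\TT(S)$. All sides of its universal cover are lines, so their idempotents lie in $\OO_N$ and the traces $\tr(P_eP_f)$ are integers. We assign to $D$ the ring generated by the idempotents of the sides of any lifted tile. In the present normalisation this ring is $\OO_N$, by Lemma \ref{faces}(3), so it is an order as in (2).

Conversely, take an order as in (2), and conjugate so that it is $\OO_N$. Then $\Pi_X\subset G_N$, and $\widetilde X$ is bounded by lines, so it is a union of faces. A face $\gamma\Phi_N\subset\widetilde X$ contributes $[K_N:K]\,\alpha_N$ to the area of $X$, where $K=K_N\cap\gamma^{-1}\Pi_X\gamma$ is torsion-free. Since $X$ has finite area, each $K$ has finite index and there are finitely many orbits of faces. Hence $X$ is glued from finitely many $N$-tiles with matching midpoints. This is a dissection whose arcs are the images of the lines in the interior of $\widetilde X$.

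The two constructions are mutually inverse. A larger order has more lines, which gives the last statement.
\end{proof}

\begin{remark}
As in the theorem of Conway and Coxeter, the first row is found by counting. Suppose that $k$ and $k'$ corners of tiles meet at the two ends of a side $e$, and let $e^-$ and $e^+$ be the neighbours of $e$. Moving $e$ to the imaginary axis, we may take these neighbours to have endpoints $\{0,1/(Nk)\}$ and $\{k',\infty\}$. Therefore
\[Y(e^-,e^+)=Nkk'-1.\]
\end{remark}

\section{Classification of $\Y$-friezes}\label{classification}

For $X\in\TT(S)$, let $\OO(X)$ be the ring with identity generated by the idempotents of all sides of $\widetilde X$. The next proposition is the heart of the classification.

\begin{proposition}\label{order}
If $X$ is a $\Y$-frieze, then $\OO(X)$ is an order of level $n$ for some $n\geq1$.
\end{proposition}

\begin{proof}
Normalise so that one side $e$ has $P_e=E$. For each side $f$, write $a_f,b_f,c_f$ for the entries of $P_f$ as in \eqref{idempotent}. Then $a_f=\tr(P_eP_f)$ is an integer, and hence so is $b_fc_f=a_f(1-a_f)$. For any two sides,
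\[\tr(P_fP_{f'})=a_fa_{f'}+(1-a_f)(1-a_{f'})+b_fc_{f'}+c_fb_{f'},\]
and consequently
\begin{equation}\label{sum}
b_fc_{f'}+c_fb_{f'}\in\Z.
\end{equation}

The side following $e$ starts at $\infty$, and the side preceding $e$ ends at $0$. Neither is the reverse of $e$. So their idempotents are
\[\begin{pmatrix}0&b_+\\0&1\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}0&0\\c_-&1\end{pmatrix},\qquad b_+c_-\neq0.\]
Applying \eqref{sum} to these sides shows that $b_fc_-$, $b_+c_{f'}$ and $b_+c_-$ are integers. Thus
\[b_fc_{f'}=\frac{(b_fc_-)(b_+c_{f'})}{b_+c_-}\]
is rational. The numbers $b_fc_{f'}$ and $c_fb_{f'}$ have integer sum, and their product $(b_fc_f)(b_{f'}c_{f'})$ is also an integer. So they are algebraic integers, and we conclude that $b_fc_{f'}\in\Z$ for all $f$ and $f'$.

The $b_f$ generate a non-zero subgroup of $c_-^{-1}\Z$, say $\beta\Z$ with $\beta>0$. Likewise the $c_f$ generate $\beta'\Z$ with $\beta'>0$. By the previous paragraph, $n=\beta\beta'$ is an integer. Conjugating by a positive diagonal matrix, we may assume that $\beta=1$ and $\beta'=n$. Then every $P_f$ lies in $\OO_n$. On the other hand, $\OO(X)$ contains $E$, $1-E$ and the corners $EP_f(1-E)$ and $(1-E)P_fE$, which together span $\OO_n$.
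\end{proof}

We call $n$ the \textbf{level} of $X$.

\begin{theorem}\label{main}
A point of $\TT(S)$ is a $\Y$-frieze if and only if it equals $X_D$ for some dissection $D$.
\end{theorem}

\begin{proof}
One direction is in Proposition \ref{dictionary}. For the other, let $X$ be a $\Y$-frieze. The group $\Pi_X$ permutes the sides of $\widetilde X$, so it normalises $\OO(X)$. Now apply Proposition \ref{dictionary} to this order.
\end{proof}

We next decide when two dissections define the same $\Y$-frieze. Let $X$ have level $n$, and normalise so that $\OO(X)=\OO_n$. Then $\Pi_X\subset G_n$. Say that a prime $\ell\mid n$ is \textbf{flipped} if $\ell\mid h(\gamma)$ for some $\gamma\in\Pi_X$, and write $\nu_\ell$ for the exponent of $\ell$ in $n$.

\begin{theorem}\label{fibres}
The dissections $D$ with $X_D=X$ correspond bijectively to the choices, for each $\ell\mid n$, of integers
\[0\leq i_\ell\leq j_\ell\leq\nu_\ell,\qquad\text{with } i_\ell+j_\ell=\nu_\ell\text{ whenever $\ell$ is flipped.}\]
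The level of $D$ is $\prod_\ell\ell^{\,j_\ell-i_\ell}$. In particular, exactly one such dissection has level $n$, all the others subdivide it, and at least one has squarefree level.
\end{theorem}

\begin{proof}
By Proposition \ref{dictionary}, we must list the orders which contain $\OO_n$ and are normalised by $\Pi_X$. By Lemma \ref{peirce}, the orders containing $\OO_n$ are
\[\begin{pmatrix}\Z&A^{-1}\Z\\ B\Z&\Z\end{pmatrix},\qquad A\mid B\mid n,\]
and this order has level $B/A$. Write $A=\prod\ell^{i_\ell}$ and $B=\prod\ell^{j_\ell}$.

An order is determined by its completions, so we fix $\ell$ and put $\nu=\nu_\ell$. Let $\gamma\in G_n$ and $M=\sqrt{h(\gamma)}\,\gamma$, a matrix of determinant $h(\gamma)$. If $\ell\nmid h(\gamma)$, then $M$ is a unit of $\OO_n\otimes\Z_\ell$, so it normalises every ring containing $\OO_n\otimes\Z_\ell$. If $\ell\mid h(\gamma)$, then \eqref{AL} shows that $M$ is the product of $W=\smat01{\ell^\nu}0$ and such a unit. Since
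\[W\begin{pmatrix}a&b\\c&d\end{pmatrix}W^{-1}=\begin{pmatrix}d&\ell^{-\nu}c\\ \ell^\nu b&a\end{pmatrix},\]
conjugation by $\gamma$ then replaces $(i_\ell,j_\ell)$ by $(\nu-j_\ell,\nu-i_\ell)$. This gives the stated condition.

The dissection of level $n$ corresponds to the smallest order. To obtain a squarefree level, take $i_\ell=\lfloor\nu_\ell/2\rfloor$ and $j_\ell=\lceil\nu_\ell/2\rceil$.
\end{proof}

\begin{example}
If $S$ is a polygon, then its tiles are discs, so $n\in\{1,2,3\}$. No prime is flipped, as $\Pi_X$ is trivial. For $n=2$ or $3$, the three choices in Theorem \ref{fibres} give one dissection into quadrilaterals or hexagons and two triangulations. This recovers both the surjectivity of $p_w$ and the description of its fibres in \cite{TW,SZ}.
\end{example}

\section{$\Y$-friezes coming from friezes}\label{pmap}

Let $X$ be a $\Y$-frieze. Choose any dissection defining it, of level $N$ say, so that $\Pi_X\subset G_N$. The group $\Pi_X$ has no elliptic elements. So by \eqref{AL}, for $\gamma\in\Pi_X$ the number $(\tr\gamma)^2$ is $h(\gamma)$ times a non-zero square integer. Hence
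\[\chi_\ell(\gamma)=\big(\text{exponent of $\ell$ in }(\tr\gamma)^2\big)\bmod 2\]
is a homomorphism $\Pi_X\to\Z/2\Z$ which depends only on $X$. We call $\ell$ \textbf{twisted} if $\chi_\ell\neq0$. Taking $N=n$ shows that $\ell$ is twisted if and only if it is flipped and $\nu_\ell$ is odd.

\begin{proposition}\label{image}
For a $\Y$-frieze $X$ of level $n$, the following are equivalent.
\begin{enumerate}
\item $X$ lies in the image of $p_S$.
\item No prime is twisted.
\item Every element of $\Pi_X$ has integer trace.
\end{enumerate}
If these hold and $S$ has no punctures, then $X$ has exactly $2^{\omega}$ preimages, where $\omega$ is the number of primes dividing $n$.
\end{proposition}

\begin{proof}
By Theorem \ref{FT}, (1) says that $X$ is defined by a dissection of level $1$. By Theorem \ref{fibres}, this holds exactly when $\nu_\ell$ is even for every flipped $\ell$, which is (2). Condition (2) says that each $(\tr\gamma)^2$ is a square, which is (3). If $S$ has no punctures, then $n$ is squarefree by Lemma \ref{cusps}. Under (2) no prime is flipped, so each $\ell\mid n$ allows two choices with $i_\ell=j_\ell$.
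\end{proof}

\begin{lemma}\label{parity}
Let $D$ be a dissection of squarefree level $N$, and let $\ell\mid N$. Suppose that a closed path made of $k$ arcs of $D$ or boundary arcs lifts to a path from a vertex $v$ to $\gamma v$, where $\gamma\in\Pi_{X_D}$. Then $\chi_\ell(\gamma)\equiv k\pmod 2$.
\end{lemma}

\begin{proof}
Label each point $\delta\infty$, for $\delta\in G_N$, by the class of $h(\delta)$ modulo squares. This is well defined, because the stabiliser of $\infty$ has $h=1$. The Fricke involution sends $\infty$ to $0$, so by Lemma \ref{lines} the labels at the two ends of any line differ by the factor $N$. The label of $\gamma v$ is $h(\gamma)$ times that of $v$. Hence $h(\gamma)=N^k$ modulo squares.
\end{proof}

In particular, for $\ell\mid N$, the value of $\chi_\ell$ on a boundary component is the parity of that component. Its value on a loop around a puncture is $0$, since such a loop has trace $\pm2$.

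\begin{theorem}\label{surjective}
\begin{enumerate}
\item The map $p_S:\Frieze(S)\to\YFrieze(S)$ is surjective if and only if either $m$ is odd, or $g=0$ and all boundary components are even.
\item If $S$ has no punctures, then $p_S$ is injective if and only if some boundary component is odd.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Suppose that some $\Y$-frieze is not in the image, so that it has a twisted prime $\ell$. Choose a dissection of squarefree level $N$ defining it. Then $\ell\mid N$, since $\ell$ divides some $h(\gamma)$. The boundary components and the loops around the punctures sum to zero in homology, so applying $\chi_\ell$ shows that $m$ is even. If $g=0$, these classes generate the first homology group. As $\chi_\ell\neq0$, some boundary component is then odd.

Conversely, suppose that $m$ is even, and that $g>0$ or some boundary component is odd. Choose disjoint arcs which cut $S$ into a single unpunctured polygon. If $g>0$, include among them a non-separating loop based at a boundary marked point. Since $S$ is not a disc, we use $k\geq1$ arcs. The polygon therefore has an even number $m+2k\geq4$ of sides, and we may cut it into quadrilaterals. This gives a dissection $D$ of level $2$. The loop, or an odd boundary component, is a closed path of odd length. By Lemma \ref{parity} the prime $2$ is twisted, so $X_D$ is not in the image.

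(2) Here all levels are squarefree. If some boundary component is odd, then every prime dividing the level of a $\Y$-frieze is twisted. By Proposition \ref{image}, a $\Y$-frieze in the image has level $1$ and a single preimage.

If all components are even, colour the marked points alternately black and white along each of them. As long as the surface is not a disc, cut it along a non-separating arc. Every boundary component carries both colours, so we can choose this arc to join different colours, and the colours still alternate after the cut. Finally, cut the resulting polygon into quadrilaterals. We obtain a dissection $D$ of level $2$ in which all arcs join different colours. Every element of $\Pi_{X_D}$ is represented by a closed path of arcs and boundary arcs, and this path has even length. So no prime is twisted. The level of $X_D$ is even, so $X_D$ has at least two preimages.
\end{proof}

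\section{Enumeration}\label{enumeration}

Let $\Mod(S)$ be the group of isotopy classes of orientation-preserving homeomorphisms of $S$ which fix every marked point. It acts freely on $\TT(S)$, because an orientation-preserving isometry fixing a boundary marked point is trivial.

\begin{definition}[Sign of a dissection]
For a dissection $D$ of squarefree level $N$, put $\varepsilon(D)=(-1)^k$, where $k$ is the number of primes $\ell\mid N$ which are not twisted for $X_D$.
\end{definition}

By Lemma \ref{parity}, if $S$ has an odd boundary component then $\varepsilon(D)=1$. If $g=0$ and all components are even, then $\varepsilon(D)$ is the M\"obius function $\mu(N)$.

\begin{lemma}\label{euler}
For each $\Y$-frieze $X$ we have $\sum_D\varepsilon(D)=1$, where $D$ runs over the dissections of squarefree level with $X_D=X$.
\end{lemma}

\begin{proof}
By Theorem \ref{fibres}, the sum is a product over the primes $\ell\mid n$ of sums over the permitted pairs with $j_\ell-i_\ell\leq1$. If $\ell$ is not flipped, then it is not twisted, and its factor is $(\nu_\ell+1)-\nu_\ell=1$. If $\ell$ is flipped, there is a single pair. Either $\nu_\ell$ is even and $\ell$ does not divide the level of $D$, or $\nu_\ell$ is odd and $\ell$ is twisted. In both cases the factor is $1$.
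\end{proof}

\begin{corollary}\label{bijection}
If $S$ has an odd boundary component, then $D\mapsto X_D$ is a bijection from the dissections of squarefree level onto $\YFrieze(S)$.
\end{corollary}

\begin{proof}
All signs in Lemma \ref{euler} are $+1$.
\end{proof}

\begin{theorem}\label{count}
A dissection of $S$ of level $N$ exists only if $\alpha_N\leq\tau\pi/m$. There are finitely many dissections up to $\Mod(S)$, and
\[\lvert\YFrieze(S)/\Mod(S)\rvert=\sum_D\varepsilon(D),\]
where $D$ runs over the $\Mod(S)$-orbits of dissections of squarefree level.
\end{theorem}

\begin{proof}
If the tiles have $d$ sides in total, then $d\alpha_N=\tau\pi$ and $d\geq m$. This gives the bound, which leaves finitely many $N$ by \eqref{area}. The group $K_N$ is finitely generated, so there are finitely many $N$-tiles with at most $d$ sides. There are finitely many ways to glue them and to label the marked points, and these data determine a dissection up to $\Mod(S)$. Since $\Mod(S)$ acts freely on $\YFrieze(S)$, the formula follows by summing Lemma \ref{euler} over a set of orbit representatives.
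\end{proof}

For a polygon only $N=1,2,3$ contribute, with signs $+,-,-$. This is the Fuss--Catalan formula of \cite{TW}, which is thus a M\"obius sum over levels. The next case already involves tiles that are not discs.

\begin{corollary}\label{annulus}
Let $S$ be an unpunctured annulus with $m_1$ and $m_2$ marked points on its two boundary components. For $k\geq3$, let $u_k(x)=x+\cdots$ be the power series satisfying $u_k=x+u_k^{k-1}$, and put
\[t_k=m_1m_2\,[x^{m_1}y^{m_2}]\log\frac{u_k(x)-u_k(y)}{x-y}.\]
Then the number of $\Y$-friezes on $S$, up to Dehn twists, is
\[\begin{cases}
t_3,&\text{if $m_1+m_2$ is odd};\\[0.4em]
t_3-t_4-t_6,&\text{if $m_1$ and $m_2$ are even};\\[0.4em]
t_3+t_4+t_6,&\text{if $m_1$ and $m_2$ are odd and distinct};\\[0.4em]
t_3+t_4+t_6+2m_1,&\text{if $m_1=m_2$ is odd}.
\end{cases}\]
\end{corollary}

\begin{proof}
Here $\tau=m$, so $\alpha_N\leq\pi$, and the squarefree levels to consider are $1,2,3,5,6$.

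We first count dissections into $k$-gons. Such a dissection has $q\geq1$ arcs joining the two boundary components. Any two consecutive ones are sides of a common $k$-gon. Each remaining side of this $k$-gon is a boundary arc or cuts off a dissected polygon, and these possibilities are counted by $u_k$. So the region between consecutive arcs has generating function
\[H=\sum_{j=0}^{k-2}u_k(x)^ju_k(y)^{k-2-j}=1-\frac{x-y}{u_k(x)-u_k(y)}.\]
Choosing one of the $q$ arcs as a starting point and then labelling the marked points, we find $\frac{m_1m_2}{q}[x^{m_1}y^{m_2}]H^q$ orbits. The sum over $q$ is $t_k$.

For $N=5,6$, the tiles have exactly $m$ sides in total, so $S$ is a single tile. By Example \ref{five-six} this requires $m_1=m_2$. In that case there are $2m_1^2$ labellings of the tile, which form $m_1$ orbits under its symmetries.

If $m$ is odd, then only $N=1$ occurs, by the first paragraph of the proof of Theorem \ref{surjective} and Lemma \ref{parity}. If $m_1$ and $m_2$ are odd, all signs are $+1$. If they are even, the signs are $\mu(N)$, and levels $5$ and $6$ cancel.
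\end{proof}

\begin{example}
For $m_1=m_2=1$ there are four orbits, of levels $1,2,5,6$. The values $Y(e,f)$ between the two boundary components form a sequence with $y_{j-1}y_{j+1}=(1+y_j)^2$. The four sequences are
\[\begin{array}{c|c|c}
\text{level}&(y_j)&(\tr\gamma)^2\\ \hline
1&\dots,25,4,1,1,4,25,\dots&9\\
2&\dots,50,9,2,1,2,9,50,\dots&8\\
5&\dots,20,9,5,4,5,9,20,\dots&5\\
6&\dots,27,8,3,2,3,8,27,\dots&6
\end{array}\]
where $\gamma$ generates $\Pi_X$. Only the first comes from a frieze.

For $m_1=m_2=2$ we have $(t_3,t_4,t_6)=(18,6,4)$, so there are eight orbits. There are two of each of the levels $1,2,5,6$, and their fibres account for all $2(1+2+2+4)=18$ classes of triangulations.
\end{example}

\begin{theorem}\label{levels}
Consider $\Y$-friezes on unpunctured surfaces.
\begin{enumerate}
\item Their levels are exactly the squarefree positive integers.
\item In genus $g\geq1$, the level $n$ satisfies $\alpha_n\leq(4g-1)\pi$.
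\item The levels occurring in genus $0$ are exactly $1,2,3,5,6,7,10,11,13,14,15$ and $21$.
\end{enumerate}
\end{theorem}

\begin{proof}
Levels are squarefree by Lemma \ref{cusps}. Level $1$ occurs on the pentagon. For squarefree $N\geq2$, Selberg's lemma provides an $N$-tile. This tile is an unpunctured surface, and it is a $\Y$-frieze of level exactly $N$ by Lemma \ref{faces}(3). This proves (1).

Now take a tile in the coarsest dissection of a $\Y$-frieze of level $n$. Suppose it has genus $g'\leq g$, with $r'$ boundary components and $d\geq r'$ sides. Then
\[d\alpha_n=\pi(4g'+2r'+d-4)\leq\pi(4g'-4+3d).\]
This proves (2), and it shows that $\alpha_n<3\pi$ when $g=0$. For squarefree $n$, the last inequality reads $\prod_{\ell\mid n}\frac{\ell+1}2<9$. Its solutions are the twelve numbers in (3).

It remains to find an $N$-tile of genus $0$ when $\alpha_N<3\pi$. By \eqref{GB}, the orbifold $\Phi_N/K_N$ is then a disc with $\sum_i(1-1/k_i)<2$, so it has at most three cone points. If it has one, then a disc covers it. If it has three, then $\sum_i1/k_i>1$. Capping off the boundary gives a spherical orbifold, and we take the preimage of $\Phi_N/K_N$ in its universal cover.

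If there are two cone points, then any connected plane bipartite graph with black degrees $k_1$ and white degrees $k_2$ thickens to a suitable cover. To find one, take $k_1k_2$ edges in a row. Attach them to black vertices in consecutive blocks of $k_1$, and to white vertices in consecutive blocks of $k_2$. The underlying simple graph is a forest, so any connected component will do.
\end{proof}

\section{Integer points of the $\Y$-pattern}\label{points}

We finally show that our definition is the one dictated by the cluster structure. Let $\UU$ be the ring of functions which are Laurent polynomials with integer coefficients in every seed of the $\Y$-pattern of $S$. This is the ring of regular functions on the cluster Poisson variety over $\Z$.

We recall the following from \cite{FG2,FTh}, and from \cite{AB} for tagged triangulations. The positive real points of the $\Y$-pattern are hyperbolic structures in which each puncture may open into a hole, with geodesic boundary of signed length $L$. The space $\TT(S)$ is the locus where all these lengths vanish. Up to an invertible monomial substitution, the variables of any seed are the exponential shear coordinates of an ideal triangulation, taken after reversing the signs of some of the lengths $L$. Each $e^L$ is a Laurent monomial in every seed.

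\begin{theorem}\label{integer-points}
A positive real point of the $\Y$-pattern of $S$ gives integer values to all elements of $\UU$ if and only if it is a $\Y$-frieze on $S$.
\end{theorem}

\begin{proof}
Suppose that all values are integers. Each $e^{L}$ is a unit of $\UU$, so it takes the value $1$, and the point lies in $\TT(S)$. It now suffices to show that $Y(e,f)\in\UU$.

This function does not depend on the signs of the lengths $L$, so we may work with the shear coordinates $y$ of an ideal triangulation. Put $P_e=E$, and follow the triangles from $e$ to $f$. This gives $P_f=MEM^{-1}$, where $M$ is a product of matrices in $\operatorname{SL}_2(\Z)$ and of one matrix $\operatorname{diag}(y^{1/2},y^{-1/2})$ for each arc crossed. All entries of $M$ lie in $\sqrt\eta\,\Z[y^{\pm1}]$ for a single monomial $\eta$. Hence $Y(e,f)=-M_{11}M_{22}\in\Z[y^{\pm1}]$.

Conversely, let $X$ be a $\Y$-frieze and let $F\in\UU$. If $m=1$, then $X=X_T$ for some triangulation $T$, by Theorem \ref{surjective}. All variables of the corresponding seed equal $1$, so $F(X)\in\Z$.

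Now let $m\geq2$, and choose a dissection of squarefree level $N$ defining $X$. All marked points lift to points of $G_N\infty=\Q\cup\{\infty\}$. So the shear coordinates are rational, and $F(X)\in\Q$. Decorate $X$ with the $G_N$-orbit of the horocycle $\operatorname{Im}z=1/\sqrt N$. For $\gamma$ as in \eqref{AL}, the lambda length between $\infty$ and $\gamma\infty$ is $\lvert c\rvert\sqrt{N/h}$. In particular, boundary arcs have lambda length $1$. Notching an arc at a puncture multiplies its lambda length by the length of the horocycle there \cite{FTh}, which is an integer multiple of $\sqrt N$. So every cluster variable takes a value which is the square root of an integer.

Under the ensemble map, the $\Y$-variables of each seed become Laurent monomials in the corresponding cluster. Hence $F$ pulls back to an element of the upper cluster algebra. Muller proved that the cluster algebra of a surface with at least two boundary marked points is locally acyclic, and so equals its upper cluster algebra \cite{Mul1,Mul2}. Therefore $F(X)$ is an algebraic integer. Being rational, it lies in $\Z$.
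\end{proof}

The proof also shows what survives of de Saint Germain's conjecture on an arbitrary surface.

\begin{corollary}
Every $\Y$-frieze on $S$ admits horocycles for which all boundary arcs have lambda length $1$, and the lambda length of every tagged arc is the square root of an integer.
\end{corollary}

\begin{remark}
In \cite{dSG1}, $\Y$-frieze patterns are attached to any symmetrisable generalised Cartan matrix, by imposing integrality along one sequence of mutations. For polygons this agrees with our definition, by Proposition \ref{polygon}. For annuli it involves only the values $Y(e,f)$ between different boundary components. So each $\Y$-frieze on an annulus gives a pattern of affine type $A$, but the condition in \cite{dSG1} is weaker, and we do not classify those patterns here.

For instance, when $(m_1,m_2)=(2,1)$ the rule is $y_jy_{j+3}=(1+y_{j+1})(1+y_{j+2})$, and it has the integer solution $\dots,1,1,1,4,10,55,154,\dots$. This is not an integer point of the $\Y$-pattern, since $y_{j-1}y_{j+1}/\big(y_j(1+y_j)\big)$ is a unit of $\UU$ and takes the value $1/2$ at the triple $(1,1,1)$.
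\end{remark}

\end{document}
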